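# Quasi-normal spectrum of naked singularities with a weak non-linear scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study axial perturbations of static spherically symmetric solutions of General Relativity with a minimally coupled scalar field (SF). The mass $M$ is fixed and the exterior SF tends to zero. The SF potential may be massive, quartic or of power-law type, and may grow exponentially. For each multipole $l\ge2$ we find all quasi-normal modes (QNM) of bounded frequency outside an arbitrarily narrow sector around the imaginary axis. They form one sequence of simple modes, labelled by the zeros $j_k$ of the Bessel function $J_1$, and all of them approach the real axis. Hence no oscillating Schwarzschild QNM is recovered in the limit. The first member of the sequence is the fundamental mode. For $V\propto\phi^{2n}$, $n>2$, and scalar charge $Q$, its frequency is $M\omega\simeq\pi j_1Q^2/M^2$ and its damping rate is proportional to $Q^{4l+6}$. We obtain the damping coefficient and the first corrections to the frequency, including the one due to self-interaction. All results are derived analytically.

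## Introduction

Gravitational-wave observations give access to the ringdown of compact objects, and the QNM frequencies are among the main tools for telling black holes from horizonless alternatives [1,2]. A simple alternative arises when a static SF is added to General Relativity. The horizon is then typically replaced by a naked singularity (NS), as in the Fisher–Janis–Newman–Winicour (FJNW) solution [3] and its self-interacting analogues [4]. For a weak SF the exterior metric is almost that of Schwarzschild, so one may ask whether the spectra are also close.

Chowdhury and Banerjee [5] found echoes and weakly damped axial modes of the FJNW solution by time-domain integration. Stashko, Savchuk and Zhdanov [6] proved axial stability for non-negative SF potentials (see also [7]) and computed fundamental frequencies for power-law potentials. Their values, obtained for $Q/M\ge0.15$, stay far from the Schwarzschild ones. They suggested that this difference is a general property of static SF configurations with NS, however weak the field. Later work on these backgrounds has dealt with radial perturbations [8].

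Long-lived modes are also known for ultracompact stars [9] and for models with a mirror near the would-be horizon [10,11]. In the mirror models, matched asymptotic expansions give $\mathrm{Re}\,\omega\sim1/L$ and $\mathrm{Im}\,\omega\sim L^{-2l-3}$, where $L$ is the length of the cavity behind the potential barrier. We borrow this cavity picture. In our problem, however, the cavity and its wall must be derived from the non-linear field equations.

In the present paper we prove the suggestion of [6] for a wide class of potentials and determine the limiting spectrum. We obtain the frequencies with error estimates, show that there are no other modes, and identify the fundamental one. An ingredient of independent interest is that the Schwarzschild reflection amplitude has no zeros with $\mathrm{Re}\,\omega>0$, $\mathrm{Im}\,\omega\le0$.

Section I describes the background and the wave potential for a general SF potential. Section II gives more precise relations in the power-law case. The QNM frequencies are stated and derived in Section III, and discussed in Section IV. Two auxiliary proofs are placed in the Appendices.

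## I. Analytic relations for a general SF potential

We put $G=c=1$. For the metric $e^{\alpha}dt^2-e^{\beta}dr^2-r^2(d\theta^2+\sin^2\theta\,d\varphi^2)$, the static field equations are

$$[r(e^{-\beta}-1)]'=-8\pi r^2\left[\tfrac12e^{-\beta}\phi'^2+V\right],\qquad re^{-\beta}\alpha'+e^{-\beta}-1=8\pi r^2\left[\tfrac12e^{-\beta}\phi'^2-V\right],\tag{1}$$

$$[r^2e^{(\alpha-\beta)/2}\phi']'=r^2e^{(\alpha+\beta)/2}V'(\phi).\tag{2}$$

We consider solutions with $\phi>0$ such that, as $r\to\infty$,

$$r(e^\alpha-1)\to-r_g,\qquad r(e^{-\beta}-1)\to-r_g,\qquad\phi\to0,\tag{3}$$

where $r_g=2M>0$. Unless $M$ is shown explicitly, lengths are measured in units of $r_g$.

Let $x$ be the tortoise coordinate, $dx/dr=e^{(\beta-\alpha)/2}$, with $x=0$ at $r=0$. Axial perturbations proportional to $e^{-i\omega t}$ obey the master equation [6]

$$\frac{d^2\Psi}{dx^2}+(\omega^2-W)\Psi=0,\qquad W=e^\alpha\left[8\pi V+\frac{\Lambda-3}{r^2}\right]+\frac{3e^{\alpha-\beta}}{r^2},\tag{4}$$

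where $\Lambda=l(l+1)$ and $l\ge2$.

We impose two conditions on the SF potential.

* **(V1)** $V\in C^2[0,\infty)$, $V(0)=0$, and $0\le V'(\phi)\le C\phi e^{\kappa\phi}$ for some constants $C,\kappa$.
* **(V2)** For small $\phi>0$, $V=\phi^{2n}v(\phi)$ with $v$ analytic at zero. Either $n\ge2$ (not necessarily an integer), or $n=1$ and $v(0)>0$.

At large $\phi$, (V1) is weaker than the subexponential bound of [6]. Condition (V2) serves to continue the problem to complex frequencies. It holds for $V=0$, for $V\propto\phi^{2n}$ with $n\ge2$, and for any potential that is analytic at $\phi=0$ and has a minimum $V=0$ there.

The strength of the SF is measured by its flux,

$$q=-r^2\frac{d\phi}{dx},\qquad\varepsilon=q^2\big|_{r=2}.\tag{5}$$

By (2), $q$ does not increase with $r$. It is positive, since otherwise $\phi$ could not decay to zero. The *weak-field limit* is $\varepsilon\to0$ along any family of solutions with fixed $M$ and $V$. Constants denoted by $C$, and those in $O$-terms, do not depend on $\varepsilon$.

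Define a shifted tortoise coordinate $s=x-L$ by requiring $s-r-\ln(r-1)\to0$ at infinity. The center is then at $s=-L$. Let $W_S(s)$ be the Regge–Wheeler potential $(1-1/r)(\Lambda/r^2-3/r^3)$ as a function of $s=r+\ln(r-1)$, and put $U=W-3/(4x^2)$.

We shall show that for small $\varepsilon$ the solution extends to all $r>0$, the flux has a finite limit $q_0$ at the center, and

$$L=\frac1{8\pi q_0^2}+O(1),\qquad\varepsilon\le q_0^2\le C\varepsilon.\tag{6}$$

Moreover, for some constant $\gamma\in(0,1)$,

$$|U|\le C\,\frac xL\,e^{\gamma s},\qquad-L<s\le0,\tag{7}$$

$$|U-W_S|\le C\varepsilon e^{\gamma s},\qquad-L/2\le s\le0,\tag{8}$$

$$|W-W_S|\le C\varepsilon(1+|s|)^{-4},\qquad s\ge0.\tag{9}$$

Appendix A extends (9) to complex $s$. Thus $W$ consists of the Schwarzschild barrier and a long cavity with the potential $3/(4x^2)$.

*First-order system.* Put

$$N=e^\alpha,\qquad a=r\frac{dr}{dx},\qquad K=r^2\frac{d\alpha}{dx},\qquad P=r^2N,\qquad G=8\pi r^4NV.$$

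A dot will denote the derivative with respect to $u=\int_x^\infty dx/r^2$, which vanishes at spatial infinity and grows inward. Equations (1), (2) and (4) become

$$\dot\phi=q,\quad\dot q=r^4NV',\quad\dot r=-ar,\quad\dot N=-KN,\quad\dot K=2G,\quad\dot a=G-P,\tag{10}$$

$$a(a+K)=P+4\pi q^2-G,\qquad W=r^{-4}\left[3a^2+(\Lambda-3)P+G\right].\tag{11}$$

The function $K$ is monotone, and (3) gives $K(0)=1$. Hence $K\ge1$ and $N\le e^{-u}$.

As in the no-hair arguments [12], consider the radial pressure $p=q^2/(2r^4N)-V$. It vanishes at $u=0$, and $\dot p=q^2(4a+K)/(2r^4N)>0$ while $a>0$. Therefore $G\le4\pi q^2$. Then (11) gives $a(a+K)\ge P>0$, so $a$ cannot reach zero.

*The region $r\ge2$.* With $F=e^{-\beta}=1-2m/r$ and $\delta=(\alpha+\beta)/2$ we have

$$m'=4\pi r^2\left(\tfrac12F\phi'^2+V\right),\qquad\delta'=4\pi r\phi'^2,\qquad\phi'=-\frac{qe^{-\delta}}{r^2F}.\tag{12}$$

Here $q^2\le\varepsilon$, and $V\le F\phi'^2/2$ because $p\ge0$. As long as $F\ge1/4$ and $|\delta|\le1$, integration from infinity gives

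$$m=\tfrac12+O(\varepsilon/r),\quad\delta=O(\varepsilon/r^2),\quad\phi'=O(\sqrt\varepsilon/r^2),\quad V=O(\varepsilon/r^4).\tag{13}$$

By continuity, these estimates hold for all $r\ge2$. They imply $s=r+\ln(r-1)+O(\varepsilon/r)$ and give (9) in this region. The sphere $r=2$ corresponds to $u=u_1=\ln2+O(\varepsilon)$.

*The region $r\le2$.* Since $\phi\le qu$, condition (V1) gives $\dot q\le Cue^{(\kappa q-1)u}q$. While $\kappa q\le1/8$, Gronwall's inequality yields $q\le C\sqrt\varepsilon$. For small $\varepsilon$ this bound therefore persists, and the solution of (10) exists for all $u$. It follows that

$$0\le G\le C\varepsilon e^{-3u/4},\qquad K=1+O(\varepsilon),\qquad N=e^{-u+O(\varepsilon u)}.\tag{14}$$

By (10) and (11), the function $w=1/r$ satisfies

$$\ddot w+K\dot w=4\pi q^2w,\qquad w(0)=0,\quad\dot w(0)=1.\tag{15}$$

Integrating once, and using that $w$ increases, we find $N\le\dot w\le e^{-u}+4\pi q_0^2w$. Hence for all $u>0$

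$$r=r_S\,e^{O(\varepsilon u)},\qquad r_S=(1-e^{-u})^{-1}.\tag{16}$$

Here $r_S(u)$ is the Schwarzschild radial coordinate. We also write $s_S=r_S+\ln(r_S-1)$.

Let $a_0$ and $K_0$ be the limits of $a$ and $K$ as $u\to\infty$. From (11), $a_0(a_0+K_0)=4\pi q_0^2$, so $a_0=4\pi q_0^2[1+O(\varepsilon)]$. For $u\ge u_1$ we integrate the equations for $a$, $\ln r$ and $x$ in turn from $u=\infty$, using (14) and (16):

$$a-a_0=r_S-1+O(\varepsilon e^{-3u/4}),\qquad r=r_ce^{-a_0u}r_S\left[1+O(\varepsilon e^{-3u/4})\right],\tag{17}$$

$$x=\int_u^\infty r^2du=r_c^2e^{-2a_0u}\left[\frac1{2a_0}+s_S+u-1+O(\varepsilon e^{-3u/4})\right].\tag{18}$$

In (18) we used $\int_u^\infty(r_S^2-1)\,du=s_S+u-1$. Thus $r\to0$ at a finite tortoise distance. Evaluation at $u_1$ gives $r_c=1+O(\varepsilon)$ and

$$L=\frac{r_c^2}{2a_0}-1+O(\varepsilon),\tag{19}$$

which proves (6).

Relations (17) and (18) also show that $x/L$ is comparable to $e^{-2a_0u}$, and that $1/(2x)=a_0r^{-2}[1+O(e^{-3u/4})]$. Substitution into (11) yields

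$$U=W_S(s_S(u))+O(\varepsilon e^{-u/2}).\tag{20}$$

Now $W_S(s_S)=O(e^{-u})$ and $|s|\le4u+C$, so (7) follows.

For $x\ge L/2$ the product $\varepsilon u$ is bounded. In this range $s=s_S+O(\varepsilon u^2)$ by (18) and (19), and both $s$ and $s_S$ are at most $C-u/C$. Since $dW_S/ds=O(e^s)$, equation (20) gives (8) and the remaining part of (9).

## II. Power-law potential

Let $V=V_0\phi^{2n}$ with $V_0\ge0$ and $n>2$. The background is then specified by $M$ and the scalar charge $Q=\lim_{r\to\infty}r\phi=q|_{u=0}$ [4,6]. The case $V_0=0$ is the FJNW solution.

As long as $q\le2Q$ and $r\ge2$, the argument leading to (13) gives $\phi\le CQ/r$, and hence $q-Q\le CQ^{2n-1}$. By continuity $Q^2\le\varepsilon\le4Q^2$ for small $Q$. So $Q\to0$ is the weak-field limit.

From (10), (14), (16) and $\phi\le q_0u$ we obtain

$$q_0-q=O(Q^{2n-1}e^{-u/2}),\qquad K_0-K=O(Q^{2n}e^{-u/2}).\tag{21}$$

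In particular, $\phi=Qu[1+O(Q^2)]$ and

$$q_0-Q=2nV_0Q^{2n-1}\left[1+O(Q^2)\right]\int_0^\infty\frac{u^{2n-1}e^{-u}}{(1-e^{-u})^4}\,du.$$

The expansion $e^{-u}(1-e^{-u})^{-4}=\frac16\sum_{k\ge1}k(k+1)(k+2)e^{-ku}$ gives

$$q_0^2=Q^2\left[1+c_nV_0Q^{2n-2}+O(Q^4)\right],\qquad c_n=\frac{\Gamma(2n+1)}3\left[\zeta(2n-3)+3\zeta(2n-2)+2\zeta(2n-1)\right].\tag{22}$$

To find $r_c$, we write (15) as

$$\frac d{du}\left\{e^{-a_0u}\left[\dot w+(a_0+K_0)w\right]\right\}=e^{-a_0u}\left[(K_0-K)\dot w-4\pi(q_0^2-q^2)w\right].$$

The expression in braces equals $1$ at $u=0$ and tends to $(2a_0+K_0)/r_c$. By (21), $r_c=1+2a_0+O(Q^{2n})$. Substituting this and $1/(2a_0)=(a_0+K_0)/(8\pi q_0^2)$ into (19), we get

$$L=\frac1{8\pi q_0^2}+\frac32+O(Q^2).\tag{23}$$

## III. Solutions of the master equation and frequencies of QNM

We return to a general potential obeying (V1) and (V2). Fix $0<\theta<\pi/2$ and consider the sector $\Sigma=\{\omega\ne0:-\theta\le\arg\omega\le0\}$. Modes with negative real part follow by the reflection $\omega\to-\bar\omega$.

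Choose $\theta<\theta'<\theta_1<\pi/2$. For $|\arg\omega|\le\theta'$, let $f(s,\omega)$ be the solution of (4) with $e^{-i\omega s}f\to1$ along the ray $\arg s=\theta_1$. On the distant part of this ray it is determined by

$$f(s)=\hat h(\omega s)+\int_s^\infty\mathcal G(s,s')\left[W(s')-\frac\Lambda{s'^2}\right]f(s')\,ds'.\tag{24}$$

Here $\hat h(z)\sim e^{iz}$ is the Riccati–Hankel function of order $l$, and $\mathcal G$ is the Green function for the potential $\Lambda/s^2$. With $\eta(s)=(1+|\omega s|^{-1})^l|e^{i\omega s}|$, the standard bounds [13] are

$$|\hat h(\omega s)|\le C\eta(s),\qquad|\mathcal G(s,s')|\,\eta(s')\le C|s'|\,\eta(s)\quad(|s'|\ge|s|).$$

Since $W-\Lambda/s^2=O(|s|^{-3}\ln|s|)$, the iteration of (24) converges uniformly, and $f$ is holomorphic in $\omega$. For $\mathrm{Im}\,\omega\ge0$ the ray can be turned back to the real axis. Hence $f$ is the analytic continuation of the usual outgoing solution.

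Near the center, solutions behave as $x^{3/2}$ or $x^{-1/2}$, and only the former is square integrable. As in [5,6], $\omega$ is a QNM frequency if $f=O(x^{3/2})$.

For the Schwarzschild problem and $\mathrm{Re}\,\omega>0$, write

$$f_S=A_+(\omega)\,e^{i\omega s}y_+(r)+A_-(\omega)\,e^{-i\omega s}y_-(r),\tag{25}$$

where $y_\pm$ are analytic at $r=1$ and $y_\pm(1)=1$. The black-hole QNM are the zeros of $A_+$. For real $\omega$ we have $|A_+|^2-|A_-|^2=1$, and $T=|A_+|^{-2}$ is the transmission probability of the barrier. We prove in Appendix B that **$A_-\ne0$ for $\mathrm{Re}\,\omega>0$, $\mathrm{Im}\,\omega\le0$.** We can therefore define a continuous complex phase $\Delta$ on the positive axis by

$$A_-/A_+=-e^{2i\Delta},\qquad\Delta(+0)=0,\qquad\mathrm{Im}\,\Delta=-\tfrac14\ln(1-T).$$

Let $j_1<j_2<\dots$ be the positive zeros of $J_1$. We shall prove the following statements for fixed $l\ge2$, $\theta$ and $\Omega>0$, and all sufficiently small $\varepsilon$.

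**(A) The bounded part of the spectrum.** For each $k$ with $j_k\le2\Omega L$ there is a simple QNM frequency $\omega_k$ such that, uniformly in $k$,

$$\omega_k=\frac{j_k-\Delta(j_k/L)}L+O(L^{-2}),\tag{26}$$

$$\mathrm{Im}\,\omega_k=\frac{\ln[1-T(j_k/L)]}{4L}\,[1+o(1)].\tag{27}$$

There are no other QNM frequencies in $\Sigma$ with $|\omega|\le\Omega$.

**(B) The lowest modes.** For fixed $k$,

$$\mathrm{Re}\,\omega_k=\frac{j_k}{L-h_l}\left[1+O(L^{-2})\right],\qquad\mathrm{Im}\,\omega_k=-\frac{\sigma_l^2\,j_k^{2l+2}}{L^{2l+3}}\,[1+o(1)],\tag{28}$$

where, in terms of the harmonic numbers $H_i$ (with $H_0=0$),

$$h_l=H_{l-2}+H_{l+2}-1,\qquad\sigma_l=\frac{(l-2)!\,(l+2)!}{(2l)!\,(2l+1)!!}.\tag{29}$$

**(C) The fundamental mode.** Every other QNM in $\Sigma$, with no restriction on $|\omega|$, is more strongly damped than $\omega_1$.

For the power-law potential, (22), (23) and (28) give, with $M$ restored,

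$$M\,\mathrm{Re}\,\omega_k=\pi j_k\frac{Q^2}{M^2}\left[1+\pi(2h_l-3)\frac{Q^2}{M^2}+\frac{c_nV_0Q^{2n-2}}{(2M)^{2n-4}}+O(Q^4)\right],\tag{30}$$

$$M\,\mathrm{Im}\,\omega_k=-\sigma_l^2(2j_k)^{2l+2}\left(\frac{\pi Q^2}{M^2}\right)^{2l+3}[1+o(1)].\tag{31}$$

In the proof we write $\omega=\omega_R+i\omega_I$ and $[y,z]=yz'-y'z$. Primes on solutions now mean $d/ds$. Until the last step, $|\omega|\le4\Omega$ and $|\arg\omega|\le\theta'$.

*The outer region.* Put $g=\nu f$ with $\nu=\omega^l/(i^l(2l-1)!!)$. The bounds for (24) give $|g|\le C|s|^{-l}$ on the ray, uniformly as $\omega\to0$. Subtract the equations (24) for $W$ and $W_S$, and continue along a fixed path to $s=0$. By (9) and Appendix A, the Cauchy data of $g$ and $g_S$ at $s=0$ are bounded and differ by $O(\varepsilon)$.

As $\omega\to0$, dominated convergence in (24) shows that $g_S$ tends to the static solution $\Psi_0\sim s^{-l}$. The static equation is hypergeometric, and Euler's integral gives

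$$\Psi_0=\frac{b_l}r\int_0^1\frac{t^{l-2}(1-t)^{l+2}}{(r-1+t)^{l-1}}\,dt>0,\qquad b_l=\frac{(2l+1)!}{(l-2)!\,(l+2)!}.\tag{32}$$

As $r\to1$, the integral equals $-\ln(r-1)-H_{l-2}-H_{l+2}+o(1)$. Hence $\Psi_0=-b_l(s+h_l)+o(1)$ as $s\to-\infty$.

Integrating $[\Psi_0,g_S]'=-\omega^2\Psi_0g_S$ from $s=0$ to infinity along the same path, we also find

$$\frac{g_S'(0)}{g_S(0)}=\frac{\Psi_0'(0)}{\Psi_0(0)}+O(\omega^2).\tag{33}$$

*The cavity.* Let $y$ solve (4) on $(-L,0]$, or the same equation with $U$ omitted. Suppose that its data satisfy $|y(0)\cos\omega s+y'(0)\omega^{-1}\sin\omega s|\le A(1+|s|)e^{|\omega_Is|}$. Then

$$|y(s)|\le CA(1+|s|)\sqrt{L/x}\;e^{|\omega_Is|}.\tag{34}$$

Indeed, $|\omega^{-1}\sin\omega s|\le|s|e^{|\omega_Is|}$. So $e^{-|\omega_Is|}|y|$ is majorized by the solution of $z''=(3/(4x^2)+|U|)z$ with $z(0)=-z'(0)=A$. For $x<x'\le L$, the Green function of the potential $3/(4x^2)$ is

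$$\frac{x'^2-x^2}{2\sqrt{xx'}}\le|s|\sqrt{x'/x}.$$

Gronwall's inequality and (7) then give (34).

With $U$ omitted, the regular solution is $B(\omega x)$, where $B(z)=\sqrt{\pi z/2}\,J_1(z)$. The QNM are therefore the zeros of

$$D(\omega)=\lim_{x\to0}[B(\omega x),g]=[B(\omega x),g]_{s=0}-\int_{-L}^0B(\omega x)\,Ug\,ds.\tag{35}$$

Put $\lambda=\omega L$.

*No modes away from the real axis.* Fix $\tau>0$. Suppose that zeros of $D$ with $\omega_I\le-\tau$ exist for a sequence $\varepsilon\to0$, and pass to a subsequence on which $\omega\to\omega_*$.

Divide (35) by $e^{i(\lambda-\pi/4)}/2i$. The function $B(\omega x)$ so divided converges to $e^{i\omega_*s}$, together with its derivative, and is bounded by $Ce^{-|\omega_Is|}$. This cancels the exponential in (34). By (7), (8) and dominated convergence, the quotient tends to

$$\lim_{s\to-\infty}[e^{i\omega_*s},g_S]=-2i\omega_*\nu A_-(\omega_*)\ne0,$$

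which is a contradiction. It remains to study a strip $|\omega_I|\le\tau$, where we take $\tau\le\gamma/8$.

*The characteristic function in the strip.* Let $y_1,y_2$ solve the equation with $U$ omitted, with data $(1,0)$ and $(0,1)$ at $s=0$. Then $B(\omega x)=B(\lambda)y_1+\omega B'(\lambda)y_2$, and

$$D=B(\lambda)X-\omega B'(\lambda)Y,\qquad X=g'(0)-\int_{-L}^0y_1Ug\,ds,\qquad Y=g(0)+\int_{-L}^0y_2Ug\,ds.\tag{36}$$

Define $X_S,Y_S$ in the same way from $\cos\omega s$, $\omega^{-1}\sin\omega s$, $W_S$ and $g_S$, with integration from $-\infty$.

On $[-L/2,0]$ we have $3/(4x^2)\le3/L^2$. By Duhamel's formula and (8), the functions $y_1,y_2,g$ differ there from their Schwarzschild counterparts by $O(\varepsilon)(1+|s|)^3e^{\tau|s|}$. By (7) and (34), the remaining parts of the integrals are exponentially small in $L$. Hence

$$X=X_S+O(\varepsilon),\qquad Y=Y_S+O(\varepsilon).\tag{37}$$

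As $s\to-\infty$, $g_S=X_S\,\omega^{-1}\sin\omega s+Y_S\cos\omega s+o(1)$. Comparison with (25) gives

$$X_S\pm i\omega Y_S=\pm2i\omega\nu A_\pm.\tag{38}$$

The linear map from the Cauchy data to $(X_S,Y_S)$ is analytic in $\omega^2$ near zero. So (32) and (33) imply, as $\omega\to0$,

$$X_S\to-b_l,\qquad Y_S/X_S=h_l+O(\omega^2),\qquad T=4\sigma_l^2\omega^{2l+2}[1+o(1)].\tag{39}$$

The last relation is the known low-frequency transmission probability [14].

Both functions (38) are non-zero on the positive axis and tend to $-b_l$ at the origin. After decreasing $\tau$, they are bounded away from zero in our part of the strip. There $\Delta$ is holomorphic, $e^{2i\Delta}=(X_S-i\omega Y_S)/(X_S+i\omega Y_S)$, and $\Delta=O(|\omega|)$. By Cauchy's estimate, $d\Delta/d\omega$ is bounded in any slightly smaller such region.

*Counting the modes.* For bounded $\lambda$, equations (36)–(39) give

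$$D/X=B(\lambda)-\frac\lambda LB'(\lambda)\left[h_l+O(L^{-1})\right].$$

Thus $\lambda^{-3/2}D/X=\sqrt{\pi/2}\,J_1(\lambda)/\lambda+O(L^{-1})$. The function $J_1(\lambda)/\lambda$ does not vanish at the origin, and its zeros are real and simple. By Rouché's theorem there is exactly one zero of $D$ near each $j_k$, and there are no others. This zero is $\lambda_k=j_k[1+h_l/L+O(L^{-2})]$, which proves the first formula in (28), and (26) for bounded $k$.

For $|\lambda|\ge\lambda_0$, with $\lambda_0$ large, write $B=(E_+-E_-)/2i$ in terms of Hankel functions. Here

$$E_\pm=e^{\pm i(\lambda-\pi/4)}[1+O(\lambda^{-1})],\qquad E_\pm'/E_\pm=\pm i+O(\lambda^{-2}).$$

The Bessel phase, defined by $e^{2i\vartheta}=E_+/E_-$, satisfies $\vartheta=\lambda-\pi/4+O(\lambda^{-1})$, $\vartheta'=1+O(\lambda^{-2})$ and $\vartheta(j_k)=k\pi$. From (36) and (37),

$$2iD=E_+\left[X_S-i\omega Y_S+O(L^{-1})\right]-E_-\left[X_S+i\omega Y_S+O(L^{-1})\right].$$

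So $D=0$ is equivalent to

$$\Phi(\lambda)\equiv\vartheta(\lambda)+\Delta(\lambda/L)+O(L^{-1})\in\pi\mathbb Z,\tag{40}$$

with a holomorphic remainder.

Since $\Phi=\lambda+O(1)$, all roots lie in a horizontal strip of fixed width. In this strip Cauchy's estimate gives $|\Phi'-1|\le1/2$ for large $\lambda_0$ and $L$, so $\Phi$ is injective there. Because $\Delta(j_k/L)=O(j_k/L)$, we have

$$\Phi\big(j_k-\Delta(j_k/L)\big)=k\pi+O(L^{-1}).$$

Hence $\Phi=k\pi$ has exactly one root. It is simple and lies within $O(L^{-1})$ of this point. This proves (26) and the absence of other modes.

*The damping rates.* It suffices to prove (27) along sequences on which $j_k/L$ converges. If the limit is positive, (27) follows from (26), since $T>0$. Suppose that the limit is zero. Then $\lambda_k-j_k=O(|\omega_k|)\to0$ and $\omega_I=o(\omega_R)$.

Variation of constants gives

$$g=Xy_2+Yy_1+\tilde g,\qquad\tilde g(s)=\int_{-L}^s\left[y_2(s)y_1(s')-y_1(s)y_2(s')\right]U(s')g(s')\,ds'.$$

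By (7) and (34), the norm of $\tilde g$ in $L^2(-L,0)$ is $O(1)$. At a zero of $D$ we have $Xy_2+Yy_1=XB(\omega x)/(\omega B'(\lambda))$. Also $\int_0^1B(j_kt)^2dt=B'(j_k)^2/2$, and $|B'(j_k)|$ is bounded below. Therefore

$$\|g\|^2=\frac{b_l^2L}{2\omega_R^2}\,[1+o(1)].\tag{41}$$

Let $\xi(\omega)=g'(0)/g(0)$. For small $\omega$ and $\varepsilon$ this function is holomorphic and bounded in the sector, since $g(0)\to\Psi_0(0)>0$. Cauchy's estimate gives $\xi(\omega)=\xi(\omega_R)+O(|\omega_I|/\omega_R)$. Conservation of flux at the real frequency $\omega_R$, and integration of (4) over the cavity at the QNM frequency, give respectively

$$|g(0,\omega_R)|^2\,\mathrm{Im}\,\xi(\omega_R)=\frac{\omega_R^{2l+1}}{[(2l-1)!!]^2},\qquad|g(0,\omega)|^2\,\mathrm{Im}\,\xi(\omega)=-2\omega_R\omega_I\|g\|^2.$$

Combining these relations, we obtain

$$-2\omega_R\omega_I\left[\|g\|^2+O(\omega_R^{-2})\right]=\frac{\omega_R^{2l+1}}{[(2l-1)!!]^2}\,[1+o(1)].$$

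With (41) this yields $\omega_I=-\sigma_l^2\omega_R^{2l+2}L^{-1}[1+o(1)]$. By (39) this is (27), and the proof of (A) and (B) is complete.

*High frequencies.* Let $|\omega|$ be large and $|\omega_I|\le1/L$. The function $z=e^{-i\omega s}f$ solves

$$z(s)=1+\int_s^\infty\frac{e^{2i\omega(s'-s)}-1}{2i\omega}\,W(s')z(s')\,ds'.$$

We take the path along a fixed real segment and then in the direction $\theta_1$. On it the exponential is bounded and $W$ is integrable. Hence $f(0)=1+O(|\omega|^{-1})$ and $f'(0)=i\omega+O(1)$.

Now (34) applies to $f$ with $A=O(1)$, and (35) gives

$$D/\nu=\omega\,[iB(\lambda)-B'(\lambda)]+O(1)=-\omega E_-(\lambda)+O(1).$$

Since $|\mathrm{Im}\,\lambda|\le1$, $|E_-|$ is bounded below. So there is an $\Omega$, independent of $\varepsilon$, such that all modes in $\Sigma$ with $|\omega|\ge\Omega$ have $|\omega_I|>1/L\gg|\mathrm{Im}\,\omega_1|$.

For the modes with $|\omega|\le\Omega$ we use (27), (39) and the positivity of $T$. They give

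$$\liminf_{\varepsilon\to0}\ \min_{k\ge2}\frac{|\mathrm{Im}\,\omega_k|}{|\mathrm{Im}\,\omega_1|}\ge\left(\frac{j_2}{j_1}\right)^{2l+2}>1.$$

This proves (C).

## IV. Discussion

We have determined the axial spectrum in the weak-field limit for all potentials obeying (V1) and (V2). By (A), every compact subset of the quadrant $\mathrm{Re}\,\omega>0$, $\mathrm{Im}\,\omega<0$ eventually contains no QNM, while every positive real number is a limit of QNM frequencies. In particular, each oscillating Schwarzschild QNM has a fixed neighbourhood free of modes of the NS. This establishes the suggestion of [6], for the overtones as well as for the fundamental mode.

The early signal does converge. By (8) and (9), $W\to W_S$ on bounded intervals of $s$. Finite propagation speed then implies that compactly supported data evolve, over bounded times, almost as they do around a black hole. The same contrast is known for other horizonless objects [15], and it agrees with the early ringdown seen in [5].

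To the accuracy of (26)–(28), the SF potential enters only through the length $L$. This gives relations that are independent of $V$. For example, $\mathrm{Re}\,\omega_2/\mathrm{Re}\,\omega_1\to j_2/j_1\approx1.831$, whereas a Dirichlet mirror gives $2$. Also, the values of $j_1/\mathrm{Re}\,\omega_1$ for $l=2$ and $l=3$ differ by $12M/5+o(1)$, so two fundamental frequencies determine the mass.

In (30), the self-interaction term exceeds the remainder for $2<n<3$. For $n\ge3$, the relative difference from the FJNW frequency is $O(Q^4)$. The coefficient $c_n$ has a pole at $n=2$, which is consistent with the large departures from FJNW reported in [6] for $n=2.05$ and $2.1$.

The smallest charge tabulated in [6] is $Q=0.15M$. For FJNW, formula (30) then gives $M\,\mathrm{Re}\,\omega_1\approx0.255$ for $l=2$ and $0.301$ for $l=3$, against the tabulated $0.2436$ and $0.2796$. The damping converges more slowly. For $l=2$, the leading term (31) has modulus $8\times10^{-6}$, against the tabulated $6\times10^{-5}$. At this charge $2M\omega\approx0.5$, which is not yet a low frequency.

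Our estimates are for fixed $l$, and they do not give a numerical threshold for $\varepsilon$. They leave out an arbitrarily narrow sector around the negative imaginary axis. They also concern axial perturbations only. Radial instability has been found numerically for small $Q$ [8], so the long lifetime of the axial modes does not imply that the configuration itself is long-lived.

## Appendix A: the background at complex radii

We show that for each $\theta_2<\pi/2$ there is an $R$, independent of small $\varepsilon$, such that $W$ is holomorphic and obeys (9) for $|s|>R$, $|\arg s|<\theta_2$.

Starting from a large real $r_0$, continue $\phi,m,\delta$ along a vertical segment $|\mathrm{Im}\,r|\le C_0r_0$, where $C_0$ is fixed. We use the first two equations (12) and equation (2) in the form

$$F\phi''+\frac{1+F-8\pi r^2V}r\,\phi'=V'(\phi).$$

As long as $|m|\le1$ and $|r^3V|\le1$, this reads

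$$\phi''+\left[2/r+O(r_0^{-2})\right]\phi'=\left[1+O(r_0^{-1})\right]V'(\phi).\tag{A1}$$

*Case $n\ge2$.* On the real axis $\phi\le Cq/r$, so (2) gives $0\le-q'\le C\varepsilon q/r$. Integration of (12) then gives $r\phi=q[1+O(\varepsilon+1/r)]$.

Put $y=r\phi/q(r_0)$. At $r_0$, both $y-1$ and $r_0y'$ are $O(\varepsilon+1/r_0)$. While $|y-1|\le1/2$ and $|r_0y'|\le1$, equation (A1) gives $r_0^2y''=O(\varepsilon+1/r_0)$. These bounds therefore persist along the segment. In particular $\phi\ne0$, so $\phi^{2n}$ is holomorphic.

*Case $n=1$.* Here $V'=\mu^2\phi+O(\phi^2)$ with $\mu>0$. The inequality $V\le F\phi'^2/2$ and (13) show that $Z_\pm=\phi'\pm\mu\phi$ are $O(\sqrt\varepsilon/r_0^2)$ at $r_0$. While $|\phi|\le1/r_0$, equation (A1) gives

$$Z_\pm'=\pm\mu Z_\pm+O\big((|Z_+|+|Z_-|)/r_0\big).$$

The factors $e^{\pm\mu r}$ have constant modulus on the segment. Gronwall's inequality thus keeps $Z_\pm$ of order $\sqrt\varepsilon/r_0^2$.

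In both cases $\phi'=O(\sqrt\varepsilon/r_0^2)$ and $V=O(\varepsilon/r_0^4)$ on the segment. Integrating (12), we recover all of (13), which justifies the assumed bounds on $m$ and $V$.

Consequently $s=r+\ln(r-1)+O(\varepsilon/|r|)$, and $W$ differs from the Regge–Wheeler expression in $r$ by $O(\varepsilon/|r|^4)$. Inverting $s(r)$ in a slightly smaller sector proves the claim.

## Appendix B: absence of zeros of the reflection amplitude

Zeros of $A_-$ are total-transmission modes. The known example is the algebraically special frequency on the imaginary axis [16], whose analysis by Maassen van den Brink also uses continuation around $r=0$. For the scalar wave equation, zeros were excluded in a horizontal strip in [17]. We need the whole quadrant for the Regge–Wheeler equation.

Suppose that $A_-(\omega)=0$, with $\chi_0=-\arg\omega\in[0,\pi/2)$. Then $y=e^{-i\omega s}f_S$ is analytic at $r=1$ and solves

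$$r(r-1)y''+(1+2i\omega r^2)y'-(\Lambda-3/r)y=0.\tag{B1}$$

The only other finite singular point is $r=0$. So $y$ continues holomorphically to $|\arg r|<2\pi$.

Infinity is a singular point of rank one. The asymptotic form of a solution that is recessive in a sector of opening $\pi$ remains valid in the concentric open sector of opening $3\pi$ [18]. Hence $y\to1$ in closed subsectors of $-\pi+\chi_0<\arg r<2\pi$.

Consider the jump $z(\rho)=y(\rho e^{i\pi})-y(\rho e^{-i\pi})$, which solves (B1) with $r=-\rho$. The exponents at $r=0$ are $-1$ and $3$. A jump can come only from the logarithmic term of the Frobenius expansion, so $z=O(\rho^3)$.

Choose $\chi\in(\chi_0,\pi/2)$ with $3\chi-2\chi_0<\pi$. On the ray $\rho=te^{i\chi}$ both terms of $z$ tend to $1$, so $z\to0$. Therefore $z$ is a multiple of the solution that behaves as $e^{2i\omega\rho}\rho^{-2i\omega}$ on this ray.

It follows that $\psi=\rho^{-1}e^{-i\omega\rho}(1+\rho)^{i\omega}z$ decays exponentially on the ray and is $O(\rho^2)$ at the origin. It satisfies

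$$\frac d{d\rho}\left[\rho(1+\rho)\frac{d\psi}{d\rho}\right]+\left[\frac{\omega^2\rho^3}{1+\rho}-\Lambda-\frac4\rho\right]\psi=0.$$

Multiply by $\bar\psi$, integrate over $t>0$ and take the imaginary part:

$$\sin\chi\int_0^\infty\left(t\left|\frac{d\psi}{dt}\right|^2+\frac4t|\psi|^2\right)dt+\int_0^\infty\mathrm{Im}\left(\frac{\omega^2\rho^3}{1+\rho}\right)|\psi|^2dt=0.$$

The argument of $\omega^2\rho^3/(1+\rho)$ lies between $2(\chi-\chi_0)>0$ and $3\chi-2\chi_0<\pi$. All terms are thus non-negative, and $\psi\equiv0$.

So $y$ is single-valued in $\mathbb C\setminus\{0\}$, has at most a simple pole at zero, and tends to $1$ at infinity. Hence $y=1+c/r$. Substitution into (B1) gives $c=3/(\Lambda-2)$ and $\omega=i\Lambda(\Lambda-2)/6$. This is the algebraically special frequency, and it contradicts $\mathrm{Re}\,\omega>0$.

## References

1. E. Berti, V. Cardoso, A. O. Starinets, Class. Quantum Grav. **26**, 163001 (2009).
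2. V. Cardoso, P. Pani, Living Rev. Relativ. **22**, 4 (2019).
3. I. Z. Fisher, Zh. Eksp. Teor. Fiz. **18**, 636 (1948); A. I. Janis, E. T. Newman, J. Winicour, Phys. Rev. Lett. **20**, 878 (1968).
4. V. I. Zhdanov, O. S. Stashko, Phys. Rev. D **101**, 064064 (2020); O. S. Stashko, V. I. Zhdanov, A. N. Alexandrov, Phys. Rev. D **104**, 104055 (2021).
5. A. Chowdhury, N. Banerjee, Phys. Rev. D **102**, 124051 (2020).
6. O. S. Stashko, O. V. Savchuk, V. I. Zhdanov, Phys. Rev. D **109**, 024012 (2024), arXiv:2307.04295.
7. A. Jansen, A. Rostworowski, M. Rutkowski, JHEP **12** (2019) 036.
8. A. V. Tugay, V. I. Zhdanov, Yu. V. Taistra, arXiv:2507.09677; arXiv:2610.04360.
9. S. Chandrasekhar, V. Ferrari, Proc. R. Soc. Lond. A **434**, 449 (1991).
10. A. Vilenkin, Phys. Lett. B **78**, 301 (1978); E. Maggio, V. Cardoso, S. R. Dolan, P. Pani, Phys. Rev. D **99**, 064007 (2019).
11. Z. Mark, A. Zimmerman, S. M. Du, Y. Chen, Phys. Rev. D **96**, 084002 (2017).
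12. J. D. Bekenstein, Phys. Rev. D **51**, R6608 (1995); D. Sudarsky, Class. Quantum Grav. **12**, 579 (1995).
13. R. G. Newton, *Scattering Theory of Waves and Particles*, 2nd ed. (Springer, 1982), Ch. 12.
14. A. A. Starobinsky, S. M. Churilov, Sov. Phys. JETP **38**, 1 (1974); D. N. Page, Phys. Rev. D **13**, 198 (1976).
15. V. Cardoso, E. Franzin, P. Pani, Phys. Rev. Lett. **116**, 171101 (2016).
16. S. Chandrasekhar, Proc. R. Soc. Lond. A **392**, 1 (1984); A. Maassen van den Brink, Phys. Rev. D **62**, 064009 (2000).
17. H. Masaood, arXiv:2607.06668, Proposition 4.6.
18. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 7, §2.
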